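\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Control variates from replays: optimal black-box variance reduction for deterministic sweep Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Control variates for Markov chain Monte Carlo (MCMC) usually need a hand-picked basis with known conditional expectations, and a fixed basis typically improves only the constant in the $\eps^{-2}$ cost of accuracy $\eps$. We build control variates from replays of the sampler with frozen random numbers, and we determine the best possible rate. Split the random numbers of a run into a past and a future, so that a bounded output becomes a matrix. Suppose that, at every split, this matrix has rank $r$ approximations with mean squared error $O(r^{-\delta})$. Then one black-box algorithm needs only $\eps^{-\gamma}$ runs, where $\gamma=\max\{4/(2+\delta),(2+2\delta)/(1+2\delta)\}<2$, up to logarithms and a factor quadratic in the number of random bits per run. The algorithm is not told $\delta$, and its error bound holds even when the rank condition fails. No algorithm attains a smaller exponent under this condition. For Gibbs samplers in normal, probit and high-temperature Ising models, we obtain exponents that do not depend on the number of components.
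\end{abstract}

\section{Introduction\label{sec:intro}}

Markov chain Monte Carlo (MCMC) estimates an expectation $\pi(g)=\int\pi(dx)g(x)$ by averaging $g$ along a chain that preserves $\pi$. When the average has asymptotic variance $\Sigma>0$, a root mean squared error of $\eps$ takes about $\Sigma\eps^{-2}$ updates. Variance reduction tries to lower this cost by subtracting mean zero terms, called control variates, or by replacing $g$ with a conditional expectation.

For Markov chains, the ideal control variate comes from the solution of a Poisson equation, and practical methods approximate this solution. \citet{henderson} used approximating martingales for this purpose. \citet{dk} found optimal weights for a given basis when the chain is reversible. \citet{berg} treated deterministic sweeps, and showed that Rao-Blackwellization, including the estimator of \citet{lwk}, is a control variate method with particular weights. More recently, \citet{ltd} carried exact Poisson solutions to new targets through a learned change of variables. These methods need basis functions whose conditional expectations can be computed. \citet{berg} leave the choice of the basis as a problem for future work.

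Behind this problem is a more basic one. A larger basis lowers the variance but costs more to evaluate, so it need not lower the total cost. We would like to know when the exponent $2$ can be reduced, by how much, and whether this can be done without analyzing the model by hand. Known improvements of the exponent use smoothness in known coordinates \citep{oates,bhnu} or the internal structure of the sampler \citep{cclz}.

In this work, we answer these questions in terms of the singular values that link the past of a run to its future. We assume only that the sampler can be run with random numbers of our choice. Our basis functions are replays of the sampler in which the future random numbers are frozen. If the tail sums of the squared singular values decay like $r^{-\delta}$, then the optimal number of runs is $\eps^{-\gamma(\delta)}$, where
\begin{align}
\gamma(\delta)=\max\left\{\frac{4}{2+\delta},\ \frac{2+2\delta}{1+2\delta}\right\},\label{eq:gamma}
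\end{align}
up to logarithms and a polynomial in the length of a run. Thus any polynomial decay beats the Monte Carlo rate. A single algorithm attains \eqref{eq:gamma} for every $\delta$, and its accuracy is guaranteed for every bounded output. A simpler version beats the Monte Carlo rate in total arithmetic cost as well. We know of no earlier determination of the optimal rate under such a spectral condition.

Our methodology combines martingale control variates \citep{henderson,bhnu,bms} with three existing tools: the randomized Kaczmarz method \citep{sv,needell}, adaptive column sampling \citep{dv}, and randomized multilevel estimation \citep{rhee}. The main difficulty is that important pasts and futures may be rare, and must be found without reading much of the matrix. We handle this by using one random accuracy level both to weight a replay and to decide whether it joins the basis.

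Section~\ref{sec:basics} sets up notation, and Section~\ref{sec:results} gives the assumptions, the results and the algorithm. Section~\ref{sec:comparisons} relates the results to earlier methods. Three examples are treated in Section~\ref{sec:examples}, and Section~\ref{sec:conclusion} discusses limitations. The proofs are in the supplementary material.

\section{MCMC basics, motivation, and notation\label{sec:basics}}

Throughout, $C$ denotes an absolute constant that may change from line to line.

\subsection{$K$-component samplers}

Let $g$ take values in $[-1,1]$, and let $U_0,U_1,\ldots$ be independent and uniform on $(0,1)$. A deterministic sweep sampler cycles through measurable update maps $\Psi_1,\ldots,\Psi_K$:
\begin{align*}
X_0=x_0,\qquad X_{t+1}=\Psi_{1+(t\bmod K)}(X_t,U_t).
\end{align*}
An update that consumes several random numbers is split into several steps, with the state enlarged to hold intermediate values. This covers Gibbs, Metropolis-Hastings and hybrid sweeps.

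For a multiple $T$ of $K$, the output of a run is $G_T=g(X_T)$. We write $G_{T,b}$ for the output when each $U_t$ is replaced by the midpoint of its dyadic interval of length $2^{-b}$. This is a function of $N=bT$ fair bits, which we list in the order of time and, within each $U_t$, in the order of significance.

We therefore study a general function $F:\{-1,1\}^N\to[-1,1]$ and its mean $\mu=EF(\omega)$, where $\omega$ is uniform. An algorithm may evaluate $F$ at adaptively chosen points. For $F=G_{T,b}$, one evaluation is one run of $T$ updates.

\subsection{The past--future spectrum}

For a bounded function $G(a,z)$ of independent random elements $a$ and $z$, define
\begin{align*}
\tau_G(r)=\inf_{\phi_l,\chi_l}E\Big\{G(a,z)-\sum_{l=1}^r\phi_l(a)\chi_l(z)\Big\}^2,\qquad r=0,1,2,\ldots
\end{align*}
This is the sum of the squared singular values of the kernel $G$, omitting the $r$ largest.

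For $F$, cut $i$ has past $a=\omega_{\leq i}$ and future $z=\omega_{>i}$. We write $\tau(r)$ for the maximum of $\tau_F(r)$ over the $N$ cuts. For $G_T$, cut $(t,j)$ has as its past $U_0,\ldots,U_{t-1}$ and the first $j\geq0$ binary digits of $U_t$. All other digits form its future. We write $\tau^T(r)$ for the supremum of $\tau_{G_T}(r)$ over these cuts.

The singular values of $F$ are always square summable. If the sum of their $p$th powers is at most $1$ at every cut, for some $p<2$, then $\tau(r)\leq r^{1-2/p}$.

\subsection{Control variates and replays}

For $1\leq i\leq N$, $a\in\{-1,1\}^{i-1}$ and $z\in\{-1,1\}^{N-i}$, define
\begin{align*}
D_i(a,z)=\{F(a,1,z)-F(a,-1,z)\}/2,\qquad h_i(a)=E_zD_i(a,z).
\end{align*}
For fixed $z$, we call the function $a\mapsto D_i(a,z)$ a \emph{replay}. It compares the two possible continuations of the past $a$ under the frozen future $z$.

Given independent uniform strings $\omega^1,\ldots,\omega^m$, we consider estimators of the form
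\begin{align}
\hat\mu=m^{-1}\sum_{j=1}^m\Big\{F(\omega^j)-\sum_{i=1}^N\omega_i^j\,\hat h_{ij}\Big\}.\label{eq:cv}
\end{align}
Here $\hat h_{ij}$ is a square integrable estimate of $h_i(\omega^j_{<i})$. It may depend on $\omega^1_{<i},\ldots,\omega^m_{<i}$ and on independent auxiliary randomness. No conditional expectation has to be computed in \eqref{eq:cv}, because each $\omega^j_i$ is a fair sign.

\section{Assumptions and variance reduction results\label{sec:results}}

\subsection{Assumptions}

Our conditions on the sampler involve constants $A,\Lambda\geq1$ and $t_0,\delta>0$. They are required for all positive multiples $T$ of $K$ and all integers $b,r\geq1$.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} (Geometric convergence) $|EG_T-\pi(g)|\leq Ae^{-T/t_0}$.
\item\label{A2} (Finite precision) $E|G_T-G_{T,b}|\leq AT2^{-b/2}$.
\item\label{A3} (Spectral decay) $\tau^T(r)\leq\Lambda r^{-\delta}$.
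\end{enumerate}
Assumption~\ref{A1} holds for geometrically ergodic sweeps. Assumption~\ref{A2} is used only to choose the number of digits. The substantive condition is \ref{A3}.

For a general function $F$ and a target accuracy $\eps$, we use the following conditions.
\begin{enumerate}[label=(B.\arabic*)]
\item\label{B1} $F:\{-1,1\}^N\to[-1,1]$ and $0<\eps<1/2$.
\item\label{B2} $\tau(r)\leq\Lambda r^{-\delta}+\eps^2$ for all $r\geq1$, where $\Lambda\geq1$ and $\delta>0$.
\end{enumerate}
We write $L=\log(2N/\eps)$. An \emph{operation} is an arithmetic operation on real numbers, a random draw, or an evaluation of $F$.

\subsection{Results}

We start from a standard identity.

\begin{prop}\label{prop:mart}
The estimator \eqref{eq:cv} is unbiased, and its variance is
\begin{align*}
m^{-2}\sum_{i=1}^N\sum_{j=1}^mE\{\hat h_{ij}-h_i(\omega^j_{<i})\}^2.
\end{align*}
Moreover, $\tau_{D_i}(r)\leq\tau(r)$ for all $i$ and $r$.
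\end{prop}

The plain average of $p$ random replays estimates $h_i$ with squared error of order $1/p$, which only offsets its cost. Our first theorem shows that selected and weighted replays do better.

\begin{thm}\label{thm:basis}
Assume \ref{B1}. Let $1\leq r\leq P$ be integers and $R=\lceil\log(1+P^2)\rceil$. Using at most $CNP^2rR^2$ operations, a randomized procedure selects, for each $i$, futures $z_{i1},\ldots,z_{ip}$ and weights $w_{i1},\ldots,w_{ip}$, with $p\leq2rR^2$, that have the following property. For an independent uniform $\omega$, the variable
\begin{align*}
Z=F(\omega)-\sum_{i=1}^N\omega_i\sum_{l=1}^pw_{il}D_i(\omega_{<i},z_{il})
\end{align*}
has mean $\mu$ given the selection, and
\begin{align*}
E(Z-\mu)^2\leq CN\{\tau(r)/r+1/P\}.
\end{align*}
If \ref{B2} holds with known $\Lambda$ and $\delta$, then averaging copies of $Z$ gives an unbiased estimator with variance at most $\eps^2$, using in total at most
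\begin{align*}
C\Lambda N^2L^2\,\eps^{-2+2\delta/(3+3\delta)}
\end{align*}
operations.
\end{thm}

Theorem~\ref{thm:basis} supplies a basis automatically. Up to logarithms, $p$ replays per bit reduce the variance like $p^{-1-\delta}$, at a cost linear in $p$. Our main result reaches the optimal number of evaluations and needs no prior knowledge of $F$. Define
\begin{align*}
H(r)=1+\max_{1\leq j\leq r}j\,\tau(j).
\end{align*}

\begin{thm}\label{thm:main}
There is an algorithm, with inputs $N$ and $\eps$ only, for which the following hold under \ref{B1}.
\begin{enumerate}[label=(\alph*)]
\item Its output satisfies $E(\hat\mu-\mu)^2\leq\eps^2$, and it never evaluates $F$ more than $CL\eps^{-2}$ times.
\item Its expected number of evaluations is at most
\begin{align}
CN^2L^8\min_{r\geq1}\left\{\frac{\sqrt{rH(r)}}{\eps}+\frac{\tau(r)}{\eps^2}\right\}.\label{eq:cost}
\end{align}
\item If \ref{B2} also holds, this number is at most $C\Lambda N^2L^8\eps^{-\gamma(\delta)}$.
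\end{enumerate}
\end{thm}

Part (a) makes no assumption on the spectrum. A slowly decaying spectrum cannot make the answer less accurate, and it costs at most a logarithmic factor over the worst-case cost of plain Monte Carlo. The exponent in part (c) cannot be improved, even when $\delta$ is known.

\begin{thm}\label{thm:lower}
Let $\delta>0$, $0<\eps<1/2$ and $N\geq2\log_2(1/\eps)$. Suppose that a randomized adaptive algorithm has mean squared error at most $\eps^2$ for every $F:\{-1,1\}^N\to[-1,1]$ with $\tau(r)\leq r^{-\delta}$ for all $r\geq1$. Then, for some such $F$, its expected number of evaluations is at least $\eps^{-\gamma(\delta)}/64$.
\end{thm}

Summable singular values give $\delta=1$ and the exponent $4/3$. The exponent tends to $1$ as $\delta\to\infty$ and to $2$ as $\delta\to0$. Every $F$ is the output of one Gibbs sweep over $N$ independent fair spins, so Theorem~\ref{thm:lower} is also a lower bound for sweep samplers with a black-box integrand.

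\begin{cor}\label{cor:mcmc}
Assume \ref{A1}--\ref{A2}, and let $0<\eps<1/2$. Let $T$ be the least positive multiple of $K$ with $Ae^{-T/t_0}\leq\eps$, and let $b=\lceil2\log_2(4AT/\eps^2)\rceil$. The algorithm of Theorem~\ref{thm:main}, applied to $G_{T,b}$, estimates $\pi(g)$ with root mean squared error at most $3\eps$. Under \ref{A3}, its expected number of updates is at most
\begin{align*}
C\Lambda b^2T^3L^8\,\eps^{-\gamma(\delta)},\qquad L=\log(2bT/\eps).
\end{align*}
Under \ref{A3}, the estimator of Theorem~\ref{thm:basis} attains the same accuracy with at most $C\Lambda b^2T^3L^2\eps^{-2+2\delta/(3+3\delta)}$ updates and other operations.
\end{cor}

For a fixed sampler, $T$ and $b$ are $O\{\log(1/\eps)\}$. The number of components and the mixing time enter the polynomial factor, while the exponent depends only on $\delta$. The next proposition collects standard ways to check spectral decay. The algorithm does not need to know which of them applies.

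\begin{prop}\label{prop:criteria}
Let $G(a,z)\in[-1,1]$, with $a$ and $z$ independent.
\begin{enumerate}[label=(\alph*)]
\item If a statistic $S(a)$ takes at most $r$ values, then $\tau_G(r)\leq E[G-\tilde G\{S(a),z\}]^2$ for every bounded $\tilde G$.
\item If $G$ takes values in $\{0,1\}$ and the class $\{G(a,\cdot)\}_a$ has Vapnik-Chervonenkis dimension $v\geq1$, then $\tau_G(r)\leq4e^2r^{-1/v}$.
\item Suppose that one party knows $a$, another knows $z$, and they follow a deterministic protocol whose transcript determines $G(a,z)$. If the number $B$ of bits exchanged satisfies $\Pr(B>u)\leq\Lambda2^{-\delta u}$ for all integers $u\geq0$, then $\tau_G(r)\leq2^\delta\Lambda r^{-\delta}$.
\end{enumerate}
\end{prop}

All results in this section are proved in Appendix~\ref{app:B}.

\subsection{Estimating the control variate coefficients\label{sec:algorithm}}

We now describe how Theorem~\ref{thm:main} obtains the $\hat h_{ij}$. Fix $i$ and pasts $a_1,\ldots,a_m$. A uniform future $z$ gives a random \emph{column}
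\begin{align*}
\xi=\{D_i(a_1,z),\ldots,D_i(a_m,z)\}\in[-1,1]^m,
\end{align*}
and we want its mean. Reading one coordinate costs two evaluations of $F$. We write $|v|$ for the Euclidean norm and $\|v\|^2=|v|^2/m$. Distances are measured in $\|\cdot\|$.

\emph{Regression from few coordinates.} Let $W\subset\mathbb R^m$ be a subspace of dimension $k\geq1$. Let $Q$ be an $m\times k$ matrix with orthonormal columns spanning $W$, and with rows $q_j^T$. Start from $w=0$. At each of $s$ steps, draw $J$ with probability $|q_J|^2/k$, read $\xi_J$, and set
\begin{align}
w\leftarrow w+q_J(\xi_J-q_J^Tw)/|q_J|^2.\label{eq:kaczmarz}
\end{align}
The result is $\tilde\xi=Qw$. If $W=\{0\}$, we read nothing and take $\tilde\xi=0$.

\emph{Checked approximation.} Let $m$ and $P=2^n\geq2$ be powers of two, and put $R=4\log_2(mP)$. We keep a list of fully read columns, initially empty. Let $\nu$ be its current length, and let $W_k$ be the span of its first $k$ members. To approximate $\xi$ at level $\theta\in\{2^{-1},\ldots,2^{-n}\}$, go through the stages $k=0,1,2,4,\ldots$ with $k<\nu$, and then the stage $k=\nu$. At each stage, make $R$ independent attempts of the following kind.
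\begin{enumerate}
\item Compute $\tilde\xi\in W_k$ by \eqref{eq:kaczmarz} with $s=kR$. Let $\bar\xi$ be $\tilde\xi$ with its coordinates clipped to $[-1,1]$.
\item Read $3R/\theta$ independent uniformly chosen coordinates of $\xi$. Let $V$ be the average of $(\bar\xi_J-\xi_J)^2$ over them.
\item If $\|\tilde\xi-\bar\xi\|^2+V\leq6\theta$, accept the attempt, return $\bar\xi$, and stop.
\end{enumerate}
If no attempt at any stage is accepted, read all of $\xi$ and return it.

\emph{Averaging and updating the list.} Process $P$ independent columns in turn. For each column, draw $\ell^*\in\{0,\ldots,n\}$ independently, with $\Pr(\ell^*\geq\ell)=2^{-\ell}$. Put $\xi^{(0)}=0$. For $1\leq\ell\leq\ell^*$, let $\xi^{(\ell)}$ be a checked approximation at level $2^{-\ell}$. Record
\begin{align}
Y=\sum_{\ell=1}^{\ell^*}2^\ell\{\xi^{(\ell)}-\xi^{(\ell-1)}\}.\label{eq:Y}
\end{align}
Then append $\xi$ to the list if the call at level $2^{-\ell^*}$ ended with a full read and
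\begin{align}
\dist^2(\xi,W_\nu)>36\cdot2^{-\ell^*}.\label{eq:append}
\end{align}
The estimate $(\hat h_{i1},\ldots,\hat h_{im})$ is the average of the $P$ recorded vectors.

The algorithm of Theorem~\ref{thm:main} runs \eqref{eq:cv} with these coefficients for several values of $m$ in parallel, together with plain Monte Carlo. It returns the first answer that is completed.

\section{Theoretical comparisons\label{sec:comparisons}}

\subsection{Comparison to \citet{berg}}

The estimators of \citet{berg} subtract weighted martingale increments of a fixed basis from the average along one long chain. The increments of the Poisson solution play the role that $\omega_ih_i$ plays here. Unless the basis reproduces those increments exactly, the asymptotic variance is positive and the cost has order $\eps^{-2}$.

Theorem~\ref{thm:basis} lets the basis grow and accounts for the cost of choosing and evaluating it. It treats Gibbs and Metropolis updates alike. In exchange, we need a bounded integrand, a bound on the mixing time, and control over the random numbers of the sampler.

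\subsection{Comparison to other methods with faster rates}

Control functionals \citep{oates} and regression-based martingale control variates \citep{bhnu,bms} approximate functions of the state in a prescribed class. Their rates depend on smoothness and on the dimension of the state. Our bounds are unchanged by any reparametrization of the state, since the algorithm never inspects it.

\citet{cclz} compute the mean of $M$ runs in time $\tilde O(M^{1-c})$, with $c>0$, for local samplers whose running time has a geometric tail. They follow the program of the sampler and split the runs binomially at each random choice. Proposition~\ref{prop:criteria}(c) covers any sampler for which the number of fair bits inspected has a geometric tail, and we need no access to the program. It also covers samplers that read all their bits but pass little information across each cut. Their method avoids our polynomial factor in $N$.

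The numbers $\tau(r)$ also govern tensor-train approximation, and cross interpolation is widely used for integration on that basis \citep{ot,ds}. The error bound of \citet{savostyanov} presupposes interpolation sets of maximal volume. The adaptive matrix algorithms of \citet{ks} assume that the columns are incoherent. We need neither condition. We also never build a global approximation of $F$, as in the approach of \citet{nakatsukasa}. Each cut is handled separately, and by Proposition~\ref{prop:mart} the squared errors simply add. Selecting quadrature nodes by leverage scores, as we do in Theorem~\ref{thm:basis}, follows an idea of \citet{bach}.

\subsection{Discussion}

The two terms in \eqref{eq:gamma} come from different obstacles. A function of rank $r$ can contain about $r^2$ unrelated values, all of which must be read. This gives $4/(2+\delta)$, the larger term when $\delta<1$. A function of rank $r$ can also contain $r$ rare events, each of which must be found. This gives $(2+2\delta)/(1+2\delta)$, the larger term when $\delta>1$. Theorem~\ref{thm:main} shows that, for polynomial decay, there is no third obstacle.

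\section{Examples\label{sec:examples}}

Each example uses the ordinary inverse distribution function implementation of the Gibbs sampler. Each model can also be treated by methods tailored to it. Our purpose is to show that one algorithm covers all three, with an exponent that does not depend on $K$. The proofs are in Appendix~\ref{app:B}.

\subsection{Multivariate normal}

Let $\pi$ be a nondegenerate normal distribution on $\mathbb R^K$. Each step replaces one coordinate by its conditional mean plus its conditional standard deviation times $\Phi^{-1}(U_t)$.

\begin{prop}\label{prop:normal}
If $g$ is the indicator of a half-space, then \ref{A1}--\ref{A3} hold with $\Lambda=4$ and $\delta=1/2$.
\end{prop}

The exponent is therefore at most $8/5$, in every dimension and for every covariance matrix.

\subsection{Probit regression}

Consider $n$ binary responses with covariates $c_1,\ldots,c_n\in\mathbb R^d$ and a standard normal prior on the coefficient vector $\beta$. Put $\Omega=I+\sum_ic_ic_i^T$, and let $\lambda_\Omega$ be its largest eigenvalue. A sweep of the sampler of \citet{ac} uses $K=n+d$ uniforms and maps $\beta$ to
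\begin{align}
\sum_{i=1}^n\Omega^{-1}c_i\,Q_i(c_i^T\beta,U_{i-1})+\Omega^{-1/2}\{\Phi^{-1}(U_n),\ldots,\Phi^{-1}(U_{n+d-1})\}^T.\label{eq:probit}
\end{align}
Here $Q_i(y,\cdot)$ is the quantile function of $N(y,1)$ truncated to the half-line specified by response $i$. Each step adds one of the $K$ terms to a running sum. We start from $\beta=0$.

\begin{prop}\label{prop:probit}
If $g(\beta)\in[-1,1]$ is $1$-Lipschitz, then \ref{A1}--\ref{A3} hold with $A=\Lambda=CK\lambda_\Omega$, $t_0=K\lambda_\Omega$ and $\delta=1/(4d+2)$.
\end{prop}

The exponent does not depend on the number of latent variables.

\subsection{Ising model}

Consider an Ising model on any graph with $K$ sites and maximum degree $\Delta$. The couplings have absolute value at most $\eta>0$, and the external fields are arbitrary. The sites are updated in any fixed order. The new spin is $1$ exactly when $U_t$ is below the conditional probability of $1$.

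\begin{prop}\label{prop:ising}
Suppose that $\Delta\tanh(\Delta\eta)<1$ and that $g$ depends on $s$ sites. Then \ref{A1}--\ref{A3} hold, where $\delta>0$ and $t_0/K$ depend only on $(\Delta,\eta)$, and $A$ and $\Lambda$ depend only on $(\Delta,\eta,s)$. For an average of $n$ such functions, the same holds with $\Lambda$ replaced by $(2n)^\delta\Lambda$.
\end{prop}

The last statement covers the normalized sufficient statistic of the model. In this example the state has no low-dimensional summary that works for all futures, because the sites that matter depend on the future.

\section{Conclusions and discussion\label{sec:conclusion}}

Replays of a sampler provide a control variate basis that requires no analysis of the model. When the past--future spectrum decays polynomially, they improve the Monte Carlo rate, and \eqref{eq:gamma} is the best exponent available to any black-box method.

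The optimality concerns the power of $\eps$ and the number of evaluations. We do not claim that the factors $N^2$ and $L^8$ are necessary, and they are too large to recommend the algorithm in its present form. The linear algebra in Theorem~\ref{thm:main} takes polynomial time, but the only improved exponent that we prove for total arithmetic is that of Theorem~\ref{thm:basis}. Finally, \ref{A3} depends on how the sampler uses its random numbers, and not only on its transition kernels. It would be useful to know how to choose an implementation that maximizes $\delta$, and whether the replays can be shared along one long chain.

\newpage
\begin{center}
{\Large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\appendix
Appendix~\ref{app:A} analyzes the procedure of Section~\ref{sec:algorithm}. Appendix~\ref{app:B} proves Theorems~\ref{thm:basis}--\ref{thm:lower}, Corollary~\ref{cor:mcmc} and Propositions~\ref{prop:mart}--\ref{prop:ising}, in that order. The proofs of Theorems~\ref{thm:basis} and~\ref{thm:main} use Proposition~\ref{prop:mart}, whose proof is independent of them.

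\section{Proofs of Lemmas\label{app:A}}

Lemma~\ref{lem:regression} is a form of the known analysis of the randomized Kaczmarz method \citep{sv,needell}.

\begin{lem}\label{lem:regression}
For a fixed $\xi\in[-1,1]^m$, the result of $s$ steps of \eqref{eq:kaczmarz} satisfies
\begin{align*}
E\|\tilde\xi-\xi\|^2\leq2\dist^2(\xi,W)+e^{-s/k}.
\end{align*}
\end{lem}

Proof: Put $w^*=Q^T\xi$, $y=\xi-Qw^*$ and $v=w-w^*$. One step replaces $v$ by
\begin{align*}
(I-q_Jq_J^T/|q_J|^2)v+q_Jy_J/|q_J|^2.
\end{align*}
The two terms are orthogonal, and $\sum_jq_jq_j^T=I$. Hence the expected squared norm after the step is at most $(1-1/k)|v|^2+|y|^2/k$. After $s$ steps, $E|v|^2\leq e^{-s/k}|\xi|^2+|y|^2$. Since $|\tilde\xi-\xi|^2=|v|^2+|y|^2$, the result follows on dividing by $m$.\qed

\medskip
For a random vector $\xi\in[-1,1]^m$ and a subspace $W$, define
\begin{align*}
\rho(W)=E_\xi\dist^2(\xi,W),\qquad t(r)=\min_{\dim W\leq r}\rho(W).
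\end{align*}
The next lemma adapts the determinant argument of \citet{dv} to inexact acceptance probabilities.

\begin{lem}\label{lem:list}
Let $0<c\leq1$, $\lambda>0$ and $R\geq\log(1+m/\lambda)$. Independent copies of $\xi$ are offered in an infinite sequence to an initially empty list. When the list is $\mathcal L$, with span $W$, an offered vector $x$ is appended with a probability $\psi(x;\mathcal L)$ that satisfies
\begin{align}
c\{\dist^2(x,W)-\lambda\}\leq\psi(x;\mathcal L)\leq\dist^2(x,W).\label{eq:psi}
\end{align}
Let $W_k$ be the span of the first $k$ vectors ever appended, or of all of them if there are fewer. Let $W^{(u)}$ be the span of the list just before offer $u$. Then, for all integers $k\geq0$ and $P\geq1$,
\begin{align}
E\rho(W_k)&\leq(e^2/c)\{t(\lfloor k/R\rfloor)+\lambda\}+\lambda,\label{eq:listA}\\
\sum_{u=1}^PE\rho(W^{(u)})&\leq k/c+P\lambda+P\,E\rho(W_k).\label{eq:listB}
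\end{align}
\end{lem}

Proof: Write $\bar\psi(\mathcal L)=E\psi(\xi;\mathcal L)$, so that $\bar\psi(\mathcal L)\geq c\{\rho(W)-\lambda\}$. Almost surely, the list stops growing only when $\bar\psi=0$, and then $\rho(W)\leq\lambda$. By \eqref{eq:psi}, its members are linearly independent. Thus \eqref{eq:listA} holds for $k>m$. It also holds for $k=0$, since $\rho(W_0)=t(0)$.

Let $1\leq k\leq m$, and put $Z=c\max\{\rho(W_k)-\lambda,0\}$. If $Z>0$, then $k$ vectors are appended, and $Z\leq\bar\psi(\mathcal L_j)$ for each initial segment $\mathcal L_j$ of length $j<k$. Given $\mathcal L_j$, the next member has density $\psi(\cdot;\mathcal L_j)/\bar\psi(\mathcal L_j)$ with respect to the law of $\xi$. Therefore, for independent copies $\xi_1,\ldots,\xi_k$,
\begin{align*}
EZ^k\leq E\prod_{j=1}^k\dist^2\{\xi_j,\operatorname{span}(\xi_1,\ldots,\xi_{j-1})\}=E\det\big(\xi_j^T\xi_l/m\big)_{j,l\leq k}.
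\end{align*}
Let $\sigma_1\geq\cdots\geq\sigma_m$ be the eigenvalues of $E\xi\xi^T/m$. They lie in $[0,1]$, and $t(r)=\sum_{j>r}\sigma_j$. By the Cauchy-Binet formula, the last expectation is $k!\,\mathcal E_k$, where $\mathcal E_k$ is the $k$th elementary symmetric polynomial of the $\sigma_j$.

Take $r=\lfloor k/R\rfloor$ and $x=\{t(r)+\lambda\}/k$, so that $x\geq\lambda/m$. Then
\begin{align*}
\mathcal E_k\leq x^k\prod_j(1+\sigma_j/x)\leq x^k\exp\{r\log(1+1/x)+t(r)/x\}\leq x^ke^{2k}.
\end{align*}
It follows that $EZ\leq(k!\,\mathcal E_k)^{1/k}\leq e^2\{t(r)+\lambda\}$, which gives \eqref{eq:listA}.

For \eqref{eq:listB}, consider offer $u$. If the list already has $k$ members, then $\rho(W^{(u)})\leq\rho(W_k)$. Otherwise $\rho(W^{(u)})\leq\bar\psi/c+\lambda$. The sum of $\bar\psi$ over offers of the second kind has expectation at most $k$, because at most $k$ of these offers succeed.\qed

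\medskip
We will apply Lemma~\ref{lem:list} to $\xi=\{D(a_j,z)\}_{j\leq m}$, where $a_1,\ldots,a_m$ are independent copies of $a$ and are held fixed. In that case
\begin{align}
E_{a_1,\ldots,a_m}t(r)\leq\tau_D(r).\label{eq:submatrix}
\end{align}
To see this, take any approximation $\sum_{l\leq r}\phi_l(a)\chi_l(z)$ of $D$ and let $W$ be the span of the vectors $\{\phi_l(a_j)\}_{j\leq m}$. The same bound holds with the roles of $a$ and $z$ exchanged.

\begin{lem}\label{lem:mean}
Let $a_1,\ldots,a_m$ be independent and uniform, and suppose that $\tau_{D_i}\leq\tau$. The procedure of Section~\ref{sec:algorithm} satisfies
\begin{align}
m^{-1}\sum_{j=1}^mE\{\hat h_{ij}-h_i(a_j)\}^2\leq200n^2/P.\label{eq:meanerror}
\end{align}
For every $r\geq1$, the expected number of coordinates that it reads is at most
\begin{align}
CR^4\{PH(r)+mr+mP\tau(r)\}.\label{eq:meancost}
\end{align}
\end{lem}

Proof: Until the last step, we condition on $a_1,\ldots,a_m$. The list has at most $m$ members, so a checked approximation has at most $\log_2m+3\leq R$ stages. The choice $R=4\log_2(mP)$ also gives $n\leq R$, $2^{-R}\leq1/P$, $R^2e^{-R}\leq1/P$ and $R\geq\log(1+mP)$.

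\emph{Step 1: one checked approximation.} Fix $\xi$, the list and the level $\theta\geq1/P$. Each coordinate of $\bar\xi$ lies between the corresponding coordinates of $\tilde\xi$ and $\xi$. Hence
\begin{align*}
\|\tilde\xi-\bar\xi\|^2+\|\bar\xi-\xi\|^2\leq\|\tilde\xi-\xi\|^2.
\end{align*}
If $\dist^2(\xi,W_k)\leq\theta$, then Lemma~\ref{lem:regression} shows that the test statistic at stage $k$ has mean at most $3\theta$. This is also true for $k=0$. By Markov's inequality, each attempt is then accepted with probability at least $1/2$. In all cases, therefore,
\begin{align}
\Pr(\text{the call passes beyond stage }k)\leq I\{\dist^2(\xi,W_k)>\theta\}+2^{-R}.\label{eq:pass}
\end{align}

Suppose next that an attempt has $\|\bar\xi-\xi\|^2>12\theta$. The variable $V$ is an average of $3R/\theta$ independent terms in $[0,4]$, and acceptance requires $V$ to be below half its mean. By the multiplicative Chernoff bound, this has probability at most $\exp\{-(3R/\theta)(12\theta)/32\}\leq e^{-R}$. There are at most $R^2$ attempts. So, outside an event of probability at most $1/P$, an accepted attempt satisfies
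\begin{align}
\|\bar\xi-\xi\|^2\leq12\theta,\qquad\|\tilde\xi-\xi\|^2\leq2(6\theta+12\theta)=36\theta.\label{eq:sound}
\end{align}
The returned vector always lies in $[-1,1]^m$. Consequently, for $0\leq\ell\leq n$,
\begin{align}
E\|\xi^{(\ell)}-\xi\|^2\leq12\cdot2^{-\ell}+4/P\leq16\cdot2^{-\ell}.\label{eq:level}
\end{align}

\emph{Step 2: the error.} Condition on all earlier columns. We may imagine that $\xi^{(1)},\ldots,\xi^{(n)}$ are all computed, independently of $\ell^*$. The conditional mean of $Y$ in \eqref{eq:Y} is then that of $\xi^{(n)}$. By \eqref{eq:level}, it is within $4P^{-1/2}$ of $E\xi$.

By \eqref{eq:level} again, the $\ell$th term of \eqref{eq:Y}, multiplied by $I(\ell^*\geq\ell)$, has root mean square norm at most
\begin{align*}
2^{\ell/2}\cdot4\{2^{-\ell/2}+2^{-(\ell-1)/2}\}<10.
\end{align*}
Thus $E\|Y\|^2\leq100n^2$. The $P$ recorded vectors, centered at their conditional means, are orthogonal. Their average therefore has mean squared error at most $(10n+4)^2/P\leq200n^2/P$. This proves \eqref{eq:meanerror}.

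\emph{Step 3: the list.} Put $x=\dist^2(\xi,W_\nu)/36$. The event \eqref{eq:append} is $\{2^{-\ell^*}<x\}$, and its probability lies between $(x-1/P)/2$ and $x$. On this event, no $\tilde\xi\in W_\nu$ can satisfy \eqref{eq:sound} at level $2^{-\ell^*}$. So that call ends with a full read with probability at least $1-1/P\geq1/2$.

It follows that \eqref{eq:psi} holds with $c=1/144$ and $\lambda=36/P$. We continue the procedure indefinitely to define all the $W_k$, and apply Lemma~\ref{lem:list}. This gives
\begin{align}
E\rho(W_k)\leq C\{t(\lfloor k/R\rfloor)+1/P\}.\label{eq:rho}
\end{align}

\emph{Step 4: the cost.} Coordinates are read for tests, for regressions and in full reads. Level $2^{-\ell}$ is used with probability $2^{-\ell}$, and its tests read at most $3R^32^\ell$ coordinates. Tests therefore cost at most $3R^4$ per column in expectation.

The stage that follows stage $k$ has dimension at most $2k+1$, so its regressions read at most $(2k+1)R^2$ coordinates. For $y\geq0$, we have $\sum_{\ell\geq1}2^{-\ell}I(2^{-\ell}<y)\leq2y$. By \eqref{eq:pass}, the expected number of levels at which a new column passes beyond stage $k$ is then at most $2\rho(W_k)+2^{-R}$. Here we use that the new column is independent of the current list. By \eqref{eq:rho}, all regressions together cost at most
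\begin{align}
CR^2P\sum_k(k+1)\{t(\lfloor k/R\rfloor)+1/P\},\label{eq:regcost}
\end{align}
where $k$ ranges over the values $0,1,2,4,\ldots$ below $m$.

In the same way, column $u$ is read in full at most $2\rho(W^{(u)})+2^{-R}$ times in conditional expectation. By \eqref{eq:listB} and \eqref{eq:rho} with $k=rR$, the full reads cost at most $Cm\{rR+Pt(r)\}$.

Finally, average over $a_1,\ldots,a_m$ and use \eqref{eq:submatrix}. The sum in \eqref{eq:regcost} has at most $R$ terms, and $\sum_k(k+1)\leq2m$. If $k<rR$, then $j=\lfloor k/R\rfloor<r$ and
\begin{align*}
(k+1)\tau(j)\leq R(j+1)\tau(j)\leq2RH(r).
\end{align*}
If $k\geq rR$, then $\tau(\lfloor k/R\rfloor)\leq\tau(r)$. Adding the three costs gives \eqref{eq:meancost}.\qed

\section{Proofs of Theorems, Corollaries, and Propositions\label{app:B}}

\textbf{Proof of Theorem~\ref{thm:basis}}: Fix $i$ and put $k=rR$. Draw independent uniform futures $z_1,\ldots,z_P$. For a past $a$, let $\xi(a)=\{D_i(a,z_l)\}_{l\leq P}$, and write $\operatorname{av}(v)$ for the average of the coordinates of $v$. Then
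\begin{align}
E[\operatorname{av}\{\xi(a)\}-h_i(a)]^2\leq1/P.\label{eq:pool}
\end{align}

Offer the vectors $\xi(a)$ for $P$ independent uniform pasts to a list. Read each one in full, and append it with probability equal to its squared distance from the current span. Stop early if the list reaches $k$ members, and call the resulting span $W$. Lemma~\ref{lem:list} applies with $m=P$, $c=1$ and $\lambda=1/P$.

The space $W$ is either $W_k$ or $W^{(P+1)}$. Since $\rho(W^{(u)})$ is nonincreasing in $u$, we can bound $E\rho(W^{(P+1)})$ by the left side of \eqref{eq:listB} divided by $P$. With \eqref{eq:listA}, \eqref{eq:submatrix} and Proposition~\ref{prop:mart}, this gives
\begin{align*}
E\rho(W)\leq C\{\tau(r)+k/P\}.
\end{align*}

Now draw and freeze the indices for $kR$ steps of \eqref{eq:kaczmarz} on $W$. Also draw and freeze $k$ independent uniform indices $I_1,\ldots,I_k$. For any past $a$, let $\tilde\xi(a)$ be the result of the regression, and define
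\begin{align*}
\hat h_i(a)=\operatorname{av}\{\tilde\xi(a)\}+k^{-1}\sum_{l=1}^k\{\xi(a)-\tilde\xi(a)\}_{I_l}.
\end{align*}
This is a linear combination of at most $kR+k\leq2rR^2$ replays, with weights that do not depend on $a$. Over the choice of the $I_l$, it has mean $\operatorname{av}\{\xi(a)\}$ and variance at most $\|\xi(a)-\tilde\xi(a)\|^2/k$. By Lemma~\ref{lem:regression} and \eqref{eq:pool}, for a new uniform $a$,
\begin{align*}
E\{\hat h_i(a)-h_i(a)\}^2\leq\frac{2E\rho(W)+1/P}{k}+\frac1P\leq C\{\tau(r)/r+1/P\}.
\end{align*}
Proposition~\ref{prop:mart} gives the claims about $Z$.

Building $W$ takes $O(P^2k)$ operations. Drawing the indices, and computing the weights by running the linear recursion \eqref{eq:kaczmarz} backwards, takes $O(PkR)$ operations. Summing over $i$ gives the stated cost of the selection.

Under \ref{B2}, take $P=\lceil\eps^{-2/3}\rceil$ and $r=\lceil P^{1/(1+\delta)}\rceil$. Then $E(Z-\mu)^2\leq C\Lambda N/P$. Given the selection, copies of $Z$ are independent with mean $\mu$. Since $\eps^{-2}\leq P^3$, it suffices to average $C\Lambda NP^2$ of them, each costing $CNrR^2$ operations. The total is at most $C\Lambda N^2R^2P^2r$. Here $R\leq CL$ and $P^2r\leq C\eps^{-2+2\delta/(3+3\delta)}$.\qed

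\medskip
\textbf{Proof of Theorem~\ref{thm:main}}: Let $n_0$ be the least positive integer with $2^{n_0}\geq400Nn_0^3/\eps^2$, and put $S=2^{n_0}$. Then $n_0\leq CL$ and $S\leq CNL^3/\eps^2$.

We define $n_0+1$ candidate estimators. For each $m\in\{1,2,4,\ldots,S/2\}$, use \eqref{eq:cv}, with the coefficients for each $i$ computed as in Section~\ref{sec:algorithm} from $a_j=\omega^j_{<i}$ and $P=S/m$. Thus $R=4n_0$. By Proposition~\ref{prop:mart} and \eqref{eq:meanerror}, this candidate has mean squared error at most
\begin{align*}
200Nn_0^2/S\leq\eps^2/(2n_0).
\end{align*}
The last candidate is the plain average of $\lceil2/\eps^2\rceil$ independent values of $F$. Its mean squared error is at most $\eps^2/2$.

Run all the candidates in rotation, giving each one evaluation per round, and return the first answer that is completed. The squared error of this answer is at most the sum of the squared errors that the candidates would have if they were run to the end. So its expectation is at most $\eps^2$. The number of evaluations is at most $n_0+1$ times that of any one candidate. Comparison with the plain average proves (a).

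For (b), fix $r$. If $r>S$, then $\sqrt r/\eps\geq\eps^{-2}$, and (a) gives the required bound. Otherwise, since $1\leq H(r)\leq2r$, the number $\{SH(r)/r\}^{1/2}$ lies in $[1,S/2]$. Let $m$ be the largest power of two not exceeding it. By \eqref{eq:meancost}, the expected number of evaluations made by this candidate is at most
\begin{align*}
m+CNn_0^4\{SH(r)/m+mr+S\tau(r)\}\leq CNn_0^4\big\{\sqrt{SrH(r)}+S\tau(r)\big\}.
\end{align*}
Multiplying by $n_0+1$ and using the bounds on $n_0$ and $S$ gives \eqref{eq:cost}.

For (c), suppose first that $\delta\leq1$, and take $r=\lceil\eps^{-2/(2+\delta)}\rceil$. Then $r\eps^2\leq1$ and $H(r)\leq3\Lambda r^{1-\delta}$. Both terms in the braces in \eqref{eq:cost} are at most $C\Lambda\eps^{-4/(2+\delta)}$. If $\delta>1$, take $r=\lceil\eps^{-2/(1+2\delta)}\rceil$. Then $H(r)\leq3\Lambda$, and both terms are at most $C\Lambda\eps^{-(2+2\delta)/(1+2\delta)}$.\qed

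\medskip
\textbf{Proof of Theorem~\ref{thm:lower}}: We average over random integrands, following the method of \citet{bakhvalov}. In both constructions, $F$ depends only on the first $\log_2M$ bits, where $M\leq\eps^{-2}$ is a power of two. These bits divide the domain into $M$ cells.

\emph{Many unrelated values.} Let $M$ be the largest power of two with $M^{-1-\delta/2}>2\eps^2$. Then $M\geq\eps^{-4/(2+\delta)}/4$. Give $F$ the value $\pm M^{-\delta/4}$ on each cell, with independent fair signs. At every cut, $F$ has rank at most $\sqrt M$. For $r<\sqrt M$, we have $\tau(r)\leq EF^2=M^{-\delta/2}\leq r^{-\delta}$. So every realization belongs to the class.

Suppose that the expected number of evaluations is at most $M/2$ for every realization. Then at least $M/2$ cells are unvisited in expectation. Given all that the algorithm has seen, their signs are independent and fair. The average mean squared error is thus at least
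\begin{align*}
(M/2)M^{-\delta/2}M^{-2}>\eps^2,
\end{align*}
a contradiction. Some realization therefore needs more than $\eps^{-4/(2+\delta)}/8$ evaluations.

\emph{Rare events.} Let $M$ be the largest power of two with $M^{-(1+2\delta)/(1+\delta)}>4\eps^2$. Then $M\geq\eps^{-(2+2\delta)/(1+2\delta)}/8$. Let $k$ be the largest power of two with $k^{1+\delta}\leq M$, and divide the cells into $k$ groups of equal size. In each group, independently choose one uniform cell and give it a fair sign as its value. Put $F=0$ elsewhere. The indicator of a cell has rank one at every cut, so $F$ has rank at most $k$. For $r<k$, we have $\tau(r)\leq k/M\leq r^{-\delta}$. Again, every realization belongs to the class.

Let $p_l$ be the probability that the algorithm visits the nonzero cell of group $l$. The probability that it does so within its first $j$ evaluations in that group is at most $jk/M$. Hence its expected number of evaluations in the group is at least
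\begin{align*}
\sum_{j\geq0}\max(p_l-jk/M,0)\geq p_l^2M/(2k).
\end{align*}
If the expected total is at most $M/8$, then $k^{-1}\sum_lp_l^2\leq1/4$, and so $\sum_lp_l\leq k/2$. At least $k/2$ nonzero cells are then unvisited in expectation. Their signs are independent and fair, given the observations and the positions of the nonzero cells. The average mean squared error is at least
\begin{align*}
k/(2M^2)\geq M^{-(1+2\delta)/(1+\delta)}/4>\eps^2,
\end{align*}
a contradiction. Some realization therefore needs more than $\eps^{-(2+2\delta)/(1+2\delta)}/64$ evaluations.\qed

\medskip
\textbf{Proof of Corollary~\ref{cor:mcmc}}: Put $F=G_{T,b}$. By \ref{A2}, $E|F-G_T|\leq\eps^2/4$, and so $E(F-G_T)^2\leq\eps^2/2$. With \ref{A1}, this gives $|EF-\pi(g)|\leq2\eps$. The error bound follows from Theorem~\ref{thm:main}(a).

Each nontrivial cut of the retained digits corresponds to a cut $(t,j)$. Let $\tilde G$ be a rank $r$ approximation of $G_T$ at that cut, and let $\tilde F$ be its conditional expectation given the retained digits. Because the past and the future are independent, $\tilde F$ also has rank at most $r$. Moreover,
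\begin{align*}
E(F-\tilde F)^2\leq E(F-\tilde G)^2\leq2E(G_T-\tilde G)^2+\eps^2.
\end{align*}
Thus \ref{A3} implies \ref{B2} with $2\Lambda$ in place of $\Lambda$. Apply Theorems~\ref{thm:basis} and~\ref{thm:main} with $N=bT$, counting $T$ updates per evaluation.\qed

\medskip
\textbf{Proof of Proposition~\ref{prop:mart}}: We have $E(F\mid\omega_{\leq i})-E(F\mid\omega_{<i})=\omega_ih_i(\omega_{<i})$. Summing over $i$ gives
\begin{align*}
\hat\mu-\mu=m^{-1}\sum_{i,j}\omega^j_i\{h_i(\omega^j_{<i})-\hat h_{ij}\}.
\end{align*}
Each term has mean zero. In a product of two distinct terms, a sign with the larger index $i$ is independent of all the other factors. The terms are therefore orthogonal, which gives the variance.

If $\tilde F$ has rank $r$ at cut $i$, then $\tilde D(a,z)=\{\tilde F(a,1,z)-\tilde F(a,-1,z)\}/2$ has rank at most $r$. By convexity, $E(D_i-\tilde D)^2\leq E(F-\tilde F)^2$.\qed

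\medskip
\textbf{Proof of Proposition~\ref{prop:criteria}}: For (a), the function $\tilde G\{S(a),z\}=\sum_sI\{S(a)=s\}\tilde G(s,z)$ has rank at most $r$.

For (b), we use the theorem of \citet{haussler}. For any probability measure and $0<x\leq1$, a class of indicators with dimension $v$ is covered by at most $e(v+1)(2e/x)^v$ balls of radius $x$ in $L^1$, centered in the class. Take $x=4e^2r^{-1/v}$, noting that there is nothing to prove if $x>1$. Then there are at most $r$ balls, and (a) applies.

For (c), let $u=\lfloor\log_2r\rfloor$. There are at most $2^u\leq r$ complete transcripts of length at most $u$. Each occurs on a product set, on which $G$ is constant. So $G\,I(B\leq u)$ has rank at most $r$, and $\tau_G(r)\leq\Pr(B>u)\leq2^\delta\Lambda r^{-\delta}$.\qed

\medskip
\textbf{Proof of Proposition~\ref{prop:normal}}: The law of $X_T$ is normal, and its mean and covariance converge geometrically to those of $\pi$ \citep{rs}. This gives \ref{A1}.

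There are constants $y$ and $\alpha_u$ such that $G_T=I\{\sum_u\alpha_u\Phi^{-1}(U_u)\leq y\}$. Thus $G_T$ is monotone in each $U_u$. Rounding one of them changes it with probability at most $2^{-b}$, which gives \ref{A2}.

At cut $(t,j)$, the past enters through two independent real variables: the partial sum over $u<t$, and the number formed by the first $j$ digits of $U_t$. For each future, $G_T$ is monotone in both, in directions that do not depend on the future. Write the two variables as monotone functions of independent uniforms, oriented so that $G_T$ is nondecreasing. Divide the unit square into $n^2$ equal cells. The cells on each of the $2n-1$ diagonals are totally ordered, so $G_T$ is nonconstant on at most one cell per diagonal.

Replacing the two uniforms by the center of their cell therefore gives an approximation of rank $n^2$ with squared error at most $2/n$. Taking its conditional expectation given the original past and future increases neither the rank nor the error. With $n=\lfloor\sqrt r\rfloor$, we obtain $\tau^T(r)\leq4r^{-1/2}$.\qed

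\medskip
\textbf{Proof of Proposition~\ref{prop:probit}}: We use a contraction of the kind studied by \citet{qh}. Measure vectors in the norm $(\beta^T\Omega\beta)^{1/2}$, which dominates the Euclidean norm. The coefficient vector of each of the $K$ terms in \eqref{eq:probit} has norm at most $1$.

For truncation to the positive half-line, $Q_i(y,u)=y+\Phi^{-1}\{1-(1-u)\Phi(y)\}$. This is nondecreasing in $y$ by the monotone likelihood ratio property, and $Q_i(y,u)-y$ is nonincreasing in $y$. Concavity of $\Phi'\circ\Phi^{-1}$ gives $0\leq\partial_uQ_i\leq(\Phi^{-1})'(u)$. The same statements hold for the negative half-line by symmetry.

Thus a change $v$ in $\beta$ changes any subset of the terms in \eqref{eq:probit} by $\Omega^{-1}Bv$ in total, for a matrix $B$ with $0\leq B\leq\Omega-I$. This has norm at most $1-1/\lambda_\Omega$ times that of $v$. From $\beta=0$, each term has root mean square norm at most $1$. By induction, $\beta$ and the running sum have root mean square norm at most $\sigma=K\lambda_\Omega$ at all times. The same bound holds for $\beta$ under the posterior. Coupling with a stationary chain through common uniforms proves \ref{A1}.

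Rounding one uniform to $b$ digits changes the output by at most the change in $\Phi^{-1}(U)$. This has expectation at most $C2^{-b/2}$, which proves \ref{A2}.

At a cut, the past enters through $\beta$, the running sum, and the known digits of the current uniform. The output is $1$-Lipschitz in each of the two vectors. For $0<x\leq1$, the ball of radius $\sigma/x$ has a $\sigma x$-net that contains $0$ and has at most $(3/x^2)^d$ points. Round each vector to this net, sending vectors outside the ball to $0$. The expected change in each vector is at most $2\sigma x$.

If at least $j_0=\lceil2\log_2(1/x)\rceil$ digits of the current uniform are known, round it to $j_0$ digits. The past now takes at most $(3/x^2)^{2d+1}$ values, and the mean absolute error in the bounded output is at most $C\sigma x$. Take $x=\sqrt3\,r^{-1/(4d+2)}$, the case $x>1$ being trivial. Proposition~\ref{prop:criteria}(a) gives \ref{A3}.\qed

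\medskip
\textbf{Proof of Proposition~\ref{prop:ising}}: Each uniform defines a \emph{rule}, which maps the neighboring spins to the new spin. The rule is determined by the position of the uniform among at most $2^\Delta$ thresholds, so it can be described by $\Delta+1$ bits. The thresholds lie in an interval of length $\kappa=\tanh(\Delta\eta)$. Hence the rule is nonconstant with probability at most $\kappa$.

Explore the run backwards from time $T$, as in \citet{ls}. Initially, the $s$ sites on which $g$ depends are \emph{needed}. A step that updates a needed site is \emph{explored}. That site then ceases to be needed, and its neighbors become needed if the rule is nonconstant.

Whether a step is explored depends only on later uniforms. The exploration is therefore dominated by a branching process with $s$ ancestors, in which each individual has $\Delta$ children with probability $\kappa$ and none otherwise. This process is subcritical and has bounded offspring. Its total size $Z$ thus satisfies $\Pr(Z>u)\leq C_1^se^{-c_1u}$, where $C_1$ and $c_1>0$ depend only on $(\Delta,\eta)$.

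Each generation reaches back at most $K$ steps. So the output depends on the initial state with probability at most $s(\Delta\kappa)^{T/K}$, which gives \ref{A1}. The exact and rounded runs can first differ at a step only if the current threshold lies in the dyadic interval of the current uniform. This has probability at most $2^{1-b}$ per step, which gives \ref{A2}.

For \ref{A3}, we give a protocol at cut $(t,j)$. The party holding the future announces the rules of the explored steps after step $t$, latest first. Both parties then know which sites are needed at time $t+1$, and there are at most $s+\Delta Z$ of them. The party holding the past knows $X_t$ and announces their spins, except for the site updated at step $t$.

If that site is needed, the same party announces its neighboring spins and, using two more bits, either the new spin or the fact that the known digits do not decide it. In the latter case, these digits agree with those of the threshold. The other party can then finish the comparison and announce the spin.

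The transcript determines the output and has at most $s+(2\Delta+1)Z+\Delta+3$ bits. Proposition~\ref{prop:criteria}(c) now gives \ref{A3}.

For an average of $n$ such functions, \ref{A1} and \ref{A2} are preserved. Averaging the $n$ approximations of rank $r$ gives $\tau^T(nr)\leq\Lambda r^{-\delta}$. Together with $\tau^T\leq1$, this gives $\tau^T(r)\leq(2n)^\delta\Lambda r^{-\delta}$ for all $r\geq1$.\qed

\end{document}
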